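\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\th{\theta}
\def\l{\lambda}
\def\L{\Lambda}
\def\p{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\D{\Delta}
\def\Om{\Omega}
\def\vp{\varphi}
\def\A{\mathsf{A}}
\def\N{\mathcal{N}}
\def\X{\mathcal{X}}
\def\div{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large Uniform complete asymptotics for the Laplacian\\ with frequently alternating boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct complete asymptotic expansions for the eigenelements of the Laplacian with locally periodic alternation of Dirichlet and Neumann conditions. The domain is any smooth planar domain, or a domain of higher dimension bounded by tori. The eigenvalues may be multiple, and the Dirichlet part of a period is any proper closed set of positive capacity. The remainders are uniform in this set, so one expansion covers the Dirichlet, Robin and Neumann limits and all transitions between them. For the disc we prove that the known two-parameter series diverges and that, for small periods, the largest multiplicity in a bounded part of the spectrum is four.
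\end{abstract}

\section*{Introduction}

Consider the Laplacian in a bounded domain whose boundary is cut into many small pieces carrying the Dirichlet and the Neumann condition in turn. As the period shrinks, the spectrum approaches that of a Dirichlet, Robin or Neumann problem, according to the size of the Dirichlet pieces \cite{Ch,FHY}. We are concerned with expansions beyond this limit.

The best understood case is the unit disc with $N$ equidistant Dirichlet arcs of length $2\e\eta$, where $\e=2/N$. Gadyl'shin \cite{G1,G2} obtained complete power expansions under restrictions on $\eta(\e)$. Borisov removed these restrictions, in \cite{B1} for simple eigenvalues in the Dirichlet limit and in \cite{B2} for the Robin and Neumann limits. The latter paper is our starting point. It shows that if $\eta=\exp(-1/(\e(A+\mu)))$, $A\ge0$, $\mu\to0$, then
\[
\l_\e=\L_0(\mu)+\sum_{j=3}^{M-1}\e^j\L_j(\mu)+O(\e^M(A+\mu)).\tag{$*$}
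\]
For a straight strip, Borisov, Bunoiu and Cardone \cite{BBC} proved that the analogue of $(*)$ converges, and they noted that convergence had not been established for $(*)$ itself. Leading terms for general planar domains were found in \cite{BG,B3}; the second of these papers allows irregular nonperiodic alternation. The monograph \cite{B4} gives a systematic account in two and three dimensions, including complete expansions for strictly and locally periodic alternation. Resolvents in higher dimensions are studied in \cite{BS}. As far as we know, the existing complete expansions are all built for a prescribed shape of the Dirichlet pieces, with separate constructions for the Dirichlet limit and for the other two.

Here we remove both restrictions, on a curved boundary and for eigenvalues of any multiplicity. We use the boundary layer method \cite{VL} and multiple scales, but no matching. Instead, the cell problems are solved exactly, and every estimate is expressed through a single energy $\ell_E$ attached to the Dirichlet part $E$ of the cell. The idea that one homogenized model can serve several scaling regimes appears, for other problems, in \cite{HH,FJ}. We then return to the disc. We give a closed equation for all coefficients of $(*)$, prove that this series diverges, and find the sharp bound for the multiplicities. The last results also correct two assertions of \cite{B2}.

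\section{The problem and main results}

Let $\Om\subset\mathbb R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary $\Sigma$ and outward normal $\nu$. Fix a smooth local diffeomorphism $\th:\Sigma\to(\mathbb R/2\pi\mathbb Z)^{d-1}$ and use it as local coordinates on $\Sigma$. Such a map exists for every planar domain, and for $d\ge3$ if the components of $\Sigma$ are tori. Write the surface measure as $\rho\,d\th$ and put $\N U=-\rho\,\p_\nu U$. Let $Y=(\mathbb R/\pi\mathbb Z)^{d-1}$, and fix diffeomorphisms $G_s$ of $Y$ depending smoothly on $s\in\Sigma$.

The parameters of the problem are $\e=2/N$, where $N$ is a large integer, and a \emph{pattern} $E$. By this we mean a closed set $E\subsetneq Y$ which, identified with $E\times\{0\}$, has positive $H^1$-capacity in $Y\times\mathbb R$. Put
\[
E_s=G_s(E),\qquad \gamma_\e=\{s\in\Sigma:\ \th(s)/\e\in E_s\}.
\]
We study the eigenvalues $\l_\e^1\le\l_\e^2\le\ldots$ of the problem
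\begin{equation}\label{prob}
-\D\psi=\l\psi\ \text{ in }\Om,\qquad \psi=0\ \text{ on }\gamma_\e,\qquad \p_\nu\psi=0\ \text{ on }\Sigma\setminus\gamma_\e .
\end{equation}
A function is said to \emph{vanish} on a closed set if it is locally an $H^1$-limit of smooth functions equal to zero near that set. This is equivalent to vanishing quasi-everywhere on it \cite[Theorem 9.1.3]{AH}. Problem \eqref{prob} stands for the operator $\mathcal H_\e$ generated by the Dirichlet integral on the space $H^1_\e$ of functions in $H^1(\Om)$ that vanish on $\gamma_\e$.

Fix smooth collar coordinates $(s,\tau)\in\Sigma\times[0,\tau_0)$. In them
\[
|\nabla_x u|^2dx=\A\nabla_{\th,\tau} u\cdot\nabla_{\th,\tau} u\,d\th\,d\tau,\qquad dx=w\,d\th\,d\tau .
\]
Let $\A_k(s)$, $w_k(s)$ be the Taylor coefficients of $\A$, $w$ in $\tau$. For $d=2$ we always use the following collar. Regard the boundary point $x(\th)$ as a complex number, and take by Borel's lemma a smooth map with Taylor series $\sum_k(\pm i\tau)^kx^{(k)}(\th)/k!$, the sign being chosen so that it enters $\Om$. This map preserves angles up to $O(\tau^\infty)$, whence
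\begin{equation}\label{conf}
\A_0=I,\qquad \A_k=0\ \ (k\ge1),\qquad w_0=\rho^2,\qquad w_1=-2\rho^3\mathsf k .
\end{equation}
Here $\mathsf k$ is the curvature, equal to $1$ for the unit disc.

Let $\Pi=Y\times(0,\infty)$, with points $\xi=(\xi',\xi_d)$. The measure of $Y$ is normalized to one, and $\av f(\xi_d)$ denotes the mean of $f$ over $Y$. Define
\begin{equation}\label{ell}
\ell(s)=\sup\Big\{\av\psi(0)^2:\ (\A_0(s)\nabla\psi,\nabla\psi)_\Pi=1,\ \psi\text{ vanishes on }E_s\Big\}.
\end{equation}
Let $\ell_E\in(0,\infty)$ be the same quantity with $I$, $E$ in place of $\A_0(s)$, $E_s$, and put $a(s)=\ell(s)/\ell_E$. For $d=2$ we shall see that $\ell_E=-\ln\operatorname{cap}\{e^{2iy}:y\in E\}$, where cap is the logarithmic capacity. In particular, $\ell_E=-\ln\sin\eta$ for $E=[-\eta,\eta]$.

For $t\ge0$ let $\L^1(t)\le\L^2(t)\le\ldots$ be the eigenvalues of the Robin problem
\begin{equation}\label{robin}
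-\D U=\L U\ \text{ in }\Om,\qquad U=ta\,\N U\ \text{ on }\Sigma .
\end{equation}
Fix $L,\delta>0$. A \emph{cluster} is a group of eigenvalues $\L^k,\ldots,\L^{k+m-1}\le L$ at distance at least $\delta$ from all the others. Let $B_0$ be the diagonal matrix formed by them, and $U_0$ a row of corresponding real orthonormal eigenfunctions.

\emph{All constants, including those in $O(\cdot)$ and in the phrase ``$\e$ small'', are independent of $\e$, $t$ and $E$.} They may depend on the fixed data above and on the orders of expansions and norms. For smooth functions, $O(\cdot)$ refers to every $C^p$-norm.

In Section 2 we obtain from cell problems differential operators $K_j(\l)=\sum_q\l^qK_{jq}$ on $\Sigma$. They have order at most $j$, are polynomial in $\l$ and independent of $\e$, and $K_0=\ell(s)$. For a row $h$ and a matrix $B$ we put $K_j(B)h=\sum_q(K_{jq}h)B^q$. We look for formal series $U=\sum_{j\ge0}\e^jU_j$, $B=\sum_{j\ge0}\e^jB_j$ such that
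\begin{gather}
-\D U=UB\ \text{ in }\Om,\qquad \int_\Om U_0^TU_j\,dx=0\quad(j\ge1),\label{eff}\\
U=t\sum_{j\ge0}\e^j\ell_E^{-1}K_j(B)\N U\ \text{ on }\Sigma.\label{bc1}
\end{gather}
Here $t$ is treated as a parameter independent of $\e$. We write $U^{(M)}$, $B^{(M)}$ for the sums over $j<M$.

\begin{theorem}\label{T1}
Put $\omega=t/(1+t)^2$. For every cluster, problem \eqref{eff}, \eqref{bc1} has a unique formal solution with the given $U_0$, $B_0$, and $U_j=O(\omega)$, $B_j=O(\omega)$ for $j\ge1$.

Let $t=\e\ell_E$ and $M\ge1$, and let $\widehat\l_1,\ldots,\widehat\l_m$ be the eigenvalues of $B^{(M)}$, ordered by their real parts. For small $\e$ and every pattern $E$,
\begin{equation}\label{main}
|\l_\e^{k+i-1}-\widehat\l_i|\le C\e^M\omega^{1/2},\qquad i=1,\ldots,m.
\end{equation}
The span of the corresponding eigenfunctions of \eqref{prob} has a basis $\Psi$, written as a row, such that
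\begin{equation}\label{mainf}
\big\|\Psi-U^{(M)}-V_M[\N U^{(M)},B^{(M)}]\big\|_{H^1(\Om)}\le C\e^M\omega^{1/2},
\end{equation}
where $V_M$ is the boundary layer \eqref{V}.
\end{theorem}

\begin{remark}
The theorem applies to every eigenvalue. Indeed, $\L^k(t)$ lies between the $k$-th Neumann and Dirichlet eigenvalues, so it belongs to a cluster with $L$, $\delta$ depending only on $k$ and $\Om$. For $m=1$, \eqref{main} is an ordinary scalar expansion. The pattern may depend on $\e$ in any way. The Dirichlet, Robin and Neumann limits correspond to $t\to0$, $t\to t_0\in(0,\infty)$ and $t\to\infty$, but $t$ need not have a limit. Arcs of varying length are included: take $d=2$, $E=[-\eta,\eta]$ and $\tan G_s(y)=g(s)\tan y$ with smooth $g>0$. Smoothness of $G_s$ is essential for our proof, and the irregular alternations for which \cite{B3} gives two terms are not covered.
\end{remark}

More can be said in the \emph{planar periodic case} $d=2$, $G_s=\mathrm{id}$, where $a=1$. Let $\mathfrak m$ be the probability measure on $E$ corresponding to the equilibrium measure of $\{e^{2iy}:y\in E\}$, and put
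\[
\mathfrak m_l=\int e^{-2ily}\,d\mathfrak m(y),\qquad S_p=\sum_{l\ge1}|\mathfrak m_l|^2l^{-p}.
\]
Note that $S_3\le\zeta(3)$ for every $E$.

\begin{theorem}\label{T2}
In the planar periodic case
\begin{equation}\label{K23}
K_1=0,\quad K_2=\frac{S_3}{8}\l\rho^2-\mathsf p_E\,\p_\th^2,\quad
K_3=-\l\Big(\frac{S_4}{16}\rho^3\mathsf k+\mathsf q_E\,(\rho^2)'\Big).
\end{equation}
The constants $\mathsf p_E\in[0,S_3/4]$ and $\mathsf q_E$ are given by \eqref{pq}, and $\mathsf q_E=0$ if $E=-E$. Theorem~\ref{T1} remains true with $\omega=S_3/(1+t)^2$ if \eqref{bc1} is replaced by
\begin{equation}\label{bc2}
U=t\,\N U+\sum_{j\ge2}\e^{j+1}K_j(B)\N U .
\end{equation}
For this series $B_1=B_2=0$ and $B_{j+1}=-\int_\Sigma(\N U_0)^TK_j(B_0)\N U_0\,d\th$ for $j=2,3$.
\end{theorem}

In the next two theorems $\Om$ is the unit disc, $\th$ is the polar angle and $G_s=\mathrm{id}$. Define formal series in $1/k$ by
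\begin{equation}\label{ric}
2(k+q)y_q=\delta_{q1}+\sum_{i=1}^{q-1}y_iy_{q-i},\qquad R(k,\l)=\Big(k-\sum_{q\ge1}y_q(k)\l^q\Big)^{-1}.
\end{equation}
For an integer $n\ge0$ put
\begin{equation}\label{K}
\begin{aligned}
\mathcal K(\e,\l)&=\sum_{l\ge1}\Big(R(Nl+n,\l)+R(Nl-n,\l)-\frac2{Nl}\Big)\\
&=\frac{\zeta(3)}8(\l+2n^2)\e^3-\frac{\zeta(4)}{16}\l\e^4+\ldots,
\end{aligned}
\end{equation}
where each term is expanded in powers of $\e=2/N$ before summation.

\begin{theorem}\label{T3}
Let $E=[-\eta,\eta]$ and $t=-\e\ln\sin\eta$. Let $\L_0(t)$ be a branch of positive roots of $J_n(\sqrt\L)+t\sqrt\L J_n'(\sqrt\L)=0$. Uniformly in $\eta\in(0,\pi/2)$, the corresponding eigenvalues of \eqref{prob} satisfy
\begin{equation}\label{disc}
\l_\e=\L_0(t)+\sum_{j=3}^{M-1}\e^j\L_j(t,\eta)+O\Big(\frac{\e^M}{1+t}\Big).
\end{equation}
Moreover, $\L_j(t,\eta)=\L_j(t)+O(\eta^{1/2})$, where $\l=\L_0(t)+\sum_{j\ge3}\e^j\L_j(t)$ is the formal root of
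\begin{equation}\label{root}
J_n(\sqrt\l)+\big(t+\mathcal K(\e,\l)\big)\sqrt\l J_n'(\sqrt\l)=0 .
\end{equation}
The $\L_j(t)$ are holomorphic in $1/(1+t)$ near $[0,1]$, are $O((1+t)^{-2})$ for $j\ge3$, and
\begin{equation}\label{L34}
\L_3=-\frac{\zeta(3)}4\,\frac{\L_0(\L_0+2n^2)}{1+t^2(\L_0-n^2)},\qquad
\L_4=\frac{\pi^4}{720}\,\frac{\L_0^2}{1+t^2(\L_0-n^2)} .
\end{equation}
For every $n$, every branch and every $t\in(0,\infty)$, the series $\sum_j\e^j\L_j(t)$ has radius of convergence zero.
\end{theorem}

In the setting of $(*)$, $\eta$ is smaller than any power of $\e(A+\mu)$, and $t=(A+\mu)^{-1}+O(\e\eta^2)$. So Theorem~\ref{T3} contains $(*)$, and shows that $(*)$ diverges whenever $A+\mu>0$.

\begin{theorem}\label{T4}
For every $L$ there is $N_0$ such that, for $N\ge N_0$ and every pattern, all eigenvalues of \eqref{prob} below $L$ have multiplicity at most four. For each $p\in\{3,4\}$ there are $A>0$ and a sequence $\eta_N$ with $(\e\ln\eta_N)^{-1}\to-A$ such that, for $E=[-\eta_N,\eta_N]$ and all large $N$, problem \eqref{prob} has an eigenvalue of multiplicity exactly $p$, bounded uniformly in $N$.
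\end{theorem}

\begin{remark}\label{corr}
These results differ in two places from Theorem 1.1 of \cite{B2} (we refer to the arXiv version). First, the formula for $\L_4$ there has the factor $8\L_0+1$ where \eqref{L34} gives $8\L_0$; Remark~\ref{check} contains an independent check. Second, it is asserted there that all eigenvalues are simple or double. By Theorem~\ref{T4} this can fail when the limiting eigenvalue belongs to two values of $n$. The two branches then cross for a suitable $\mu(\e)$, contrary to Lemma 4.4 of \cite{B2}.
\end{remark}

Sections 2 and 3 construct the boundary layer and the outer expansion. Section 4 justifies them and proves Theorems~\ref{T1} and~\ref{T2}. The disc is treated in Section 5, with the help of a lemma on Bessel functions proved in the Appendix.

\section{Formal construction of the boundary layer}

The layer is built from functions $f(s,\xi)$ on $\Sigma\times\Pi$. Their singularities move with $s$, so we measure smoothness in $s$ after straightening the pattern. Put $f^\sharp(s,\xi)=f(s,G_s(\xi'),\xi_d)$ and
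\[
|f|_p=\max_{|\kappa|\le p}\ \sup_s\big\|(1+\xi_d)^p\p_\th^\kappa f^\sharp(s,\cdot)\big\|_{L_2(\Pi)} .
\]
Let $\X^0$ be the space of functions with all $|f|_p$ finite, and let $\X^1=\{f\in\X^0:\nabla_\xi f\in\X^0\}$. In cell problems, $\nabla$ means $\nabla_\xi$, and norms and products are those of $L_2(\Pi)$.

Define vector fields $b_i$ on $Y$ by $b_i(s,G_s(y))=\p_{\th_i}G_s(y)$, and put $D_i=\p_{\th_i}+b_i\cdot\nabla_{\xi'}$. Then $(D_if)^\sharp=\p_{\th_i}f^\sharp$. Hence $D_i$ preserves $\X^0$, and $\nabla_\th=(\p_{\th_1},\ldots,\p_{\th_{d-1}},0)$ maps $\X^1$ to $\X^0$. For a field $\Phi=(\Phi^1,\ldots,\Phi^d)\in\X^0$ we have, as distributions,
\begin{equation}\label{div}
\div_\th\Phi=\mathcal D\Phi-\div_\xi(b\Phi),\quad
\mathcal D\Phi=\sum_{i<d}(D_i+\div_{\xi'}b_i)\Phi^i,\quad b\Phi=\sum_{i<d}\Phi^i\,(b_i,0).
\end{equation}
Here $\mathcal D\Phi\in\X^0$, and $\av{\mathcal D\Phi}=0$ if $\av\Phi=0$.

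Let $W(E_s)$ be the space of $\vp\in H^1(\Pi)$ such that $\av\vp\equiv0$ and $\vp+c(\vp)$ vanishes on $E_s$ for some constant $c(\vp)$. If $\psi$ vanishes on $E_s$ and $\nabla\psi\in L_2$, then
\begin{equation}\label{split}
\psi-\av\psi\in W(E_s),\qquad c(\psi-\av\psi)=\av\psi(0).
\end{equation}
The functions $\av\psi$ and $\psi-\av\psi$ are orthogonal for the energy $(\A_0\nabla\cdot,\nabla\cdot)$. Therefore $\ell(s)$ is the squared norm of the functional $c$ on $W(E_s)$ with respect to this energy. Applying the definition of $\ell_E$ to $|\psi|$, we also get
\begin{equation}\label{L1}
\av{|\psi|}(0)\le\ell_E^{1/2}\|\nabla\psi\|\qquad\text{if $\psi$ vanishes on }E .
\end{equation}

\begin{lemma}\label{cell}
Let $f\in(\X^0)^d$ and $g\in\X^0$. There are unique $X,v\in\X^1$ such that, for each $s$, they belong to $W(E_s)$ and
\begin{equation}\label{cellp}
(\A_0\nabla X,\nabla\vp)=c(\vp),\quad (\A_0\nabla v,\nabla\vp)=(g,\vp)-(f,\nabla\vp),\quad\vp\in W(E_s).
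\end{equation}
We have $c(X)=\ell(s)$, $a\ge1/C$, $a=O(1)$, and
\begin{gather*}
|X|_p+|\nabla X|_p\le C\ell_E^{1/2},\qquad |v|_p+|\nabla v|_p\le C(|f|_p+|g|_p),\\
\|c(v)\|_{C^p(\Sigma)}\le C\ell_E^{1/2}|\nabla v|_p .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\varpi=(R_0+\xi_d)^p$, and let $W_p(E_s)\subset W(E_s)$ be the subspace with finite norm $\|\varpi\nabla\vp\|$. Poincar\'e's inequality on $Y$ gives $\|\varpi\vp\|\le\|\varpi\nabla\vp\|$, and $|\varpi'|\le p\varpi/R_0$. So for large $R_0$ the form $(\A_0\nabla v,\nabla(\varpi^2\vp))$ is bounded and coercive on $W_p(E_s)$. Neither $R_0$ nor the bounds depend on $E$.

The map $I_s\vp=\vp\circ G_s^{-1}-\av{\vp\circ G_s^{-1}}$ is an isomorphism of $W_p(E)$ onto $W_p(E_s)$. Its inverse has the same form, so both are uniformly bounded. If $\mathcal J_s$ is the modulus of the Jacobian of $G_s$, then
\[
(I_s\vp)^\sharp=\vp-\av{\mathcal J_s\vp},\qquad c(I_s\vp)=\av{\mathcal J_s\,(\vp+c(\vp))}(0).
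\]
In \eqref{cellp}, write the unknown as $I_s\vp_1$ and the test function as $\varpi^2I_s\vp_2$, and change variables by $G_s$. We obtain a uniformly coercive form on the fixed space $W_p(E)$, all of whose $\th$-derivatives are bounded uniformly in $E$. The right side for $v$ and its $\th$-derivatives up to order $p$ have norms at most $C(|f|_p+|g|_p)$. The right side for $X$ is $R_0^{2p}c(I_s\vp_2)$; by \eqref{L1}, it and its derivatives have norms at most $C\ell_E^{1/2}$. The Lax--Milgram lemma and differentiation of the inverse operator give the solutions and their estimates. The solutions do not depend on $p$, because functions with bounded support are dense in $W(E_s)$ and the unweighted problems are uniquely solvable.

The first equation in \eqref{cellp} gives $c(v)=(\A_0\nabla X,\nabla v)$ and $c(X)=(\A_0\nabla X,\nabla X)=\ell(s)$. Differentiating these integrals in the straightened variables, we get the bounds for $c(v)$ and $a$. Finally, \eqref{ell} may be restricted to $\psi\ge0$. For such $\psi$, composition with $G_s$ changes both the mean and the energy by bounded factors. Hence $a\ge1/C$.
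\end{proof}

Let $h\in C^\infty(\Sigma)$ and let $\l$ be a number. Put $v_0=hX$, $v_j=0$ for $j<0$, and
\[
\Phi_j=\sum_{k\ge0}\xi_d^k\A_k(\nabla_\xi v_{j-k}+\nabla_\th v_{j-k-1}),\qquad z_j=\sum_{k\ge0}\xi_d^kw_kv_{j-k}.
\]
Substituting $\sum\e^{j+1}v_j(s,\th/\e,\tau/\e)$ into the Helmholtz equation gives $\div_\xi\Phi_j+\div_\th\Phi_{j-1}+\l z_{j-2}=0$. In view of \eqref{div}, we require that $v_j\in W(E_s)$ and
\begin{equation}\label{rec}
(\Phi_j-b\Phi_{j-1},\nabla\psi)-(\mathcal D\Phi_{j-1}+\l z_{j-2},\psi)=\delta_{j0}\,h\av\psi(0)
\end{equation}
for all $\psi\in H^1(\Pi)$ that vanish on $E_s$.

The functions $\Phi_j$, $z_j$, $\mathcal D\Phi_j$ have zero mean, and the last component of $b\Phi_j$ is zero. So the left side of \eqref{rec} does not change if $\psi$ is replaced by $\psi-\av\psi$. By \eqref{split}, relation \eqref{rec} holds for $j=0$. For $j\ge1$ it is solved by Lemma~\ref{cell} with
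\[
f=\Phi_j-\A_0\nabla v_j-b\Phi_{j-1},\qquad g=\mathcal D\Phi_{j-1}+\l z_{j-2},
\]
which involve only $v_0,\ldots,v_{j-1}$. This defines $v_j\in\X^1$, and we set
\[
K_j(\l)h=c(v_j).
\]
Solving a cell problem commutes with multiplication by functions of $s$. By induction, Lemma~\ref{cell} therefore gives, with $\varkappa=\ell_E^{1/2}$,
\begin{equation}\label{est}
\begin{gathered}
v_j=\sum_{|\kappa|+2q\le j}\l^q(\p_\th^\kappa h)X_{jq\kappa},\qquad |X|_p+|\xi_d\nabla X|_p\le C\varkappa,\\
|X_{jq\kappa}|_p+|\nabla X_{jq\kappa}|_p\le C\varkappa,\qquad c(X_{jq\kappa})=O(\varkappa^2)\qquad(j\ge1).
\end{gathered}
\end{equation}
The functions $c(X_{jq\kappa})$ are the coefficients of $K_j$.

\begin{lemma}\label{per}
In the planar periodic case \eqref{est} holds also with $\varkappa=S_3^{1/2}$, and $K_1$, $K_2$, $K_3$ are as stated in Theorem~\ref{T2}.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{X}
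X=\int\ln\big|1-e^{2i(\xi_1+i\xi_2-y)}\big|\,d\mathfrak m(y)=-\operatorname{Re}\sum_{l\ge1}\frac{\mathfrak m_l}{l}e^{2il(\xi_1+i\xi_2)} .
\end{equation}
Indeed, this function is harmonic, has zero mean and finite energy, and satisfies $\p_{\xi_2}X=-1$ on $Y\setminus E$. By Frostman's theorem it equals $\ln\operatorname{cap}\{e^{2iy}:y\in E\}$ quasi-everywhere on $E$. This also proves the formula for $\ell_E$ given in Section 1. Parseval's identity yields
\[
\|X\|^2=S_3/8,\qquad(\xi_2X,X)=S_4/32,\qquad |X|_p+|\xi_2\nabla X|_p\le CS_3^{1/2}.
\]
By \eqref{conf} and $b=0$, the cell problems for $j\ge1$ are
\begin{equation}\label{F}
(\nabla v_j,\nabla\vp)=(F_j,\vp),\qquad F_j=2\p_\th\p_{\xi_1}v_{j-1}+\p_\th^2v_{j-2}+\l z_{j-2},
\end{equation}
and taking $\vp=X$ gives $c(v_j)=(F_j,X)$. In particular, $c(v_1)=2h'(\p_{\xi_1}X,X)=0$ and $v_1=h'X_1$, where
\begin{equation}\label{X1}
(\nabla X_1,\nabla\vp)=-2(X,\p_{\xi_1}\vp),\qquad\vp\in W(E).
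\end{equation}
Lemma~\ref{cell} with $f=(2X,0)$ gives \eqref{est} for $j=1$. For $j\ge2$ the function $F_j$ does not contain $\nabla X$. So \eqref{est} follows by induction from Lemma~\ref{cell} with $g=F_j$ and from $c(v_j)=(F_j,X)$.

Put
\begin{equation}\label{pq}
\mathsf p_E=\|\nabla X_1\|^2-\|X\|^2,\qquad\mathsf q_E=(X,X_1).
\end{equation}
By \eqref{X1}, $(F_2,X)=-\mathsf p_Eh''+\l\rho^2\|X\|^2h$. By \eqref{X1} and \eqref{F},
\[
2(\p_{\xi_1}v_2,X)=-(F_2,X_1)=-\mathsf q_E(h''+\l\rho^2h).
\]
Hence
\[
(F_3,X)=-\mathsf q_E(h''+\l\rho^2h)'+\mathsf q_E(h'''+\l\rho^2h')+\l w_1(\xi_2X,X)h,
\]
and \eqref{K23} follows. If $E=-E$, then $X$ is even and $X_1$ is odd in $\xi_1$, so $\mathsf q_E=0$.

Finally, $\|\nabla X_1\|^2$ is the maximum of $4(\p_{\xi_1}X,\vp)-\|\nabla\vp\|^2$ over $W(E)$. Among zero-mean functions, this space lies between the functions with zero trace and all functions of $H^1(\Pi)$. On these two spaces the Fourier modes decouple. A mode of $X$ with profile $e^{-k\xi_2}$ produces maximizers with profiles $\xi_2e^{-k\xi_2}$ and $(\xi_2+1/k)e^{-k\xi_2}$ respectively, so the two maxima are $\|X\|^2$ and $3\|X\|^2$. Thus $0\le\mathsf p_E\le2\|X\|^2=S_3/4$.
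\end{proof}

All the relations above are linear in $h$ and polynomial in $\l$. They remain true for a row $h$ if $\l$ is replaced by right multiplication by a matrix $B$. Write $[f](s,\tau)=f(s,\th(s)/\e,\tau/\e)$. Fix a smooth cut-off $\chi(\tau)$ supported in the collar and equal to one near $\tau=0$. The boundary layer is
\begin{equation}\label{V}
V_M[h,B]=\chi\sum_{j=0}^M\e^{j+1}[v_j].
\end{equation}

\begin{lemma}\label{layer}
Let $\varkappa$ be such that \eqref{est} holds, let $B$ be bounded and $\e$ small. Write $|h|=\|h\|_{C^p}$ with $p=p(M)$ large enough. Then
\begin{gather}
V_M+\chi\sum_{j=0}^M\e^{j+1}K_j(B)h\in H^1_\e,\label{dir}\\
\|V_M\|_{L_2(\Om)}\le C\e^{3/2}\varkappa|h|,\qquad\|V_0\|_{H^1(\Om)}\le C(\e\ell_E)^{1/2}|h|.\label{size}
\end{gather}
If $M\ge1$, then for all $\vp\in H^1_\e$
\begin{equation}\label{res}
\Big|(\nabla V_M,\nabla\vp)_\Om-(V_MB,\vp)_\Om-\int_\Sigma h\vp\,d\th\Big|\le C\e^{M+1/2}\varkappa|h|\,\|\vp\|_{H^1(\Om)} .
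\end{equation}
\end{lemma}

\begin{proof}
For $y\in Y$ put $[f]_y=f(s,\th/\e+y,\tau/\e)$. For small $\e$, the Jacobian of the map $s\mapsto G_s^{-1}(\th(s)/\e+y)$ is comparable in modulus to $\e^{1-d}$. This map is therefore a covering of $Y$, and comparison of volumes shows that it has $O(\e^{1-d})$ sheets. By the Sobolev embedding in $s$,
\begin{equation}\label{diag}
\int_{\Sigma\times(0,\infty)}|[f]_y|^2\,d\th\,d\tau\le C\e\int_\Pi\sup_s|f^\sharp|^2\,d\xi\le C\e|f|_d^2 .
\end{equation}
Approximation by smooth functions now shows that $[f]_y$ is continuous in $y$ with values in $L_2$, and that $\e\nabla_{\th,\tau}[f]=[\nabla_\xi f+\e\nabla_\th f]$ for $f\in\X^1$. This gives \eqref{size}.

The function $(v_j+c(v_j))^\sharp$ is smooth in $s$ and vanishes on $E$ for each $s$. On bounded parts of $\Pi$ it can be approximated in $C^p(\Sigma;H^1)$ by finite sums $\sum e_i(s)\psi_i(\xi)$, with smooth factors and with $\psi_i$ equal to zero near $E$. The corresponding functions of $(s,\tau)$ are zero near $\gamma_\e$. Together with \eqref{diag}, this proves \eqref{dir}.

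To prove \eqref{res}, put $\widetilde\Phi=(I-\e b)^{-1}\Phi_M$ and
\[
Q=\sum_{j<M}\e^j\Phi_j+\e^M\widetilde\Phi,\qquad Q_0=\sum_{j\le M}\e^jz_{j-2}B-\e^{M+1}\mathcal D\widetilde\Phi .
\]
Multiplying \eqref{rec} by $\e^j$ and summing over $j\le M$, we get
\[
((I-\e b)Q,\nabla\psi)-(\e\mathcal DQ+Q_0,\psi)=h\av\psi(0).
\]
Extend $Q$ and $Q_0$ by zero to $\xi_d<0$. By \eqref{div}, the last identity gives
\[
(\div_\xi+\e\div_\th)Q+Q_0=-h\,\delta(\xi_d)
\]
in the sense of distributions, outside the closed set $\{\xi_d=0,\ \xi'\in E_s\}$. In the variables $(s,\tau,y)$ defined by $\xi=(\th/\e+y,\tau/\e)$, the operator on the left is $\e\div_{\th,\tau}$. Let $\vp(s,\tau)$ be smooth, supported in the collar and zero near $\gamma_\e$. We test with $\vp$ times an approximate identity concentrated at $y=0$. Continuity in $y$ yields
\begin{equation}\label{exact}
\int\big([Q]\cdot\nabla_{\th,\tau}\vp-\e^{-1}[Q_0]\vp\big)\,d\th\,d\tau=\int_\Sigma h\vp\,d\th .
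\end{equation}
Apply Taylor's formula in $\tau=\e\xi_d$ to $\chi\A$, $\chi'\A$ and $\chi w$. By \eqref{est} and \eqref{diag}, in $L_2$ of the collar,
\[
\|\A\nabla_{\th,\tau}V_M-[Q]\|\le C\e^{M+3/2}\varkappa|h|,\qquad
\|wV_MB-\e^{-1}[Q_0]\|\le C\e^{M+1/2}\varkappa|h|.
\]
Here we used that, for $M\ge1$, the gradient $\nabla X$ enters $\Phi_M$ and the Taylor remainders only with a factor $\xi_d$. Now \eqref{res} follows from \eqref{exact} by density, after multiplying $\vp$ by a cut-off equal to one on the support of $\chi$.
\end{proof}

\section{Formal construction of the outer expansion}

To treat all $t\in[0,\infty)$ together we put
\[
\a=\frac1{1+t},\qquad\b=\frac t{1+t},\qquad\mathcal BU=\a U|_\Sigma-\b a\,\N U .
\]
Let $\mathcal L_t$ be the self-adjoint operator of problem \eqref{robin}.

\begin{lemma}\label{reg}
The problem $(1-\D)U=f$, $\mathcal BU=g$ is uniquely solvable, and for integer $p\ge2$
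\[
\|U\|_{H^p(\Om)}\le C\big(\|f\|_{H^{p-2}(\Om)}+\|g\|_{H^{p-1/2}(\Sigma)}\big).
\]
Every smooth $U$ satisfies $\|\N U\|_{C^p}\le C(\a\|U\|_{C^{p+1}}+\|\mathcal BU\|_{C^p})$.
\end{lemma}

\begin{proof}
Let $\mathcal P\phi$ be the solution of $(1-\D)u=0$ with trace $\phi$. The Dirichlet-to-Neumann operator $\mathcal T=-a\N\mathcal P$ is self-adjoint in $L_2(\Sigma,d\th/a)$. By elliptic regularity and Lemma~\ref{cell}, $\mathcal T\ge1/C$, and $\mathcal T$ is an isomorphism $H^{r+1}(\Sigma)\to H^r(\Sigma)$ with uniform bounds. So for integer $r\ge0$ the $H^r$-norm is uniformly equivalent to $\|\mathcal T^r\cdot\|_{L_2}$. By the spectral theorem and interpolation,
\[
\|(\a+\b\mathcal T)^{-1}\|_{H^r\to H^r}+\|\b(\a+\b\mathcal T)^{-1}\|_{H^r\to H^{r+1}}\le C,\qquad r\ge0 .
\]
Write $U=U_D+\mathcal P\phi$, where $(1-\D)U_D=f$ and $U_D|_\Sigma=0$. The boundary condition becomes $(\a+\b\mathcal T)\phi=g+\b a\N U_D$, which gives the first assertion. The second is obvious for $\a\ge1/2$. For $\b\ge1/2$ it follows from $\N U=(\a U-\mathcal BU)/(\b a)$.
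\end{proof}

After multiplication by $\a$, both \eqref{bc1} and \eqref{bc2} take the form
\begin{equation}\label{bc}
\mathcal BU=\sum_{j\ge1}\e^j\mathcal R_j(B)\N U .
\end{equation}
For \eqref{bc1} we have $\mathcal R_j=\b\ell_E^{-1}K_j$, and we put $\sigma=\b$. For \eqref{bc2} we have $\mathcal R_1=\mathcal R_2=0$ and $\mathcal R_j=\a K_{j-1}$ for $j\ge3$, and we put $\sigma=\a S_3$. In both cases $\sigma\le C$ and $\omega=\a\sigma$, and by \eqref{est} the coefficients of $\mathcal R_j$ are $O(\sigma)$.

\begin{lemma}\label{outer}
Problem \eqref{eff}, \eqref{bc} has a unique formal solution with the given $U_0$, $B_0$. We have $U_0=O(1)$, $\N U_0=O(\a)$, and $U_j,B_j=O(\omega)$ for $j\ge1$. For $M'\ge M$,
\begin{equation}\label{trunc}
\begin{gathered}
\D U^{(M)}+U^{(M)}B^{(M)}=O(\e^M\omega),\\
\mathcal BU^{(M)}-\sum_{j=1}^{M'}\e^j\mathcal R_j(B^{(M)})\N U^{(M)}=O(\e^M\omega).
\end{gathered}
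\end{equation}
\end{lemma}

\begin{proof}
The bounds for $U_0$ follow by iterating Lemma~\ref{reg}. The equations of order $j\ge1$ are
\[
-\D U_j-U_jB_0=U_0B_j+\sum_{i=1}^{j-1}U_iB_{j-i},\qquad\mathcal BU_j=g_j,
\]
where $g_j$ is the coefficient of $\e^j$ on the right of \eqref{bc}. It involves only terms of order less than $j$. By induction all earlier $\N U_i$ are $O(\a)$, so $g_j=O(\omega)$.

Let $(1-\D)Z=0$, $\mathcal BZ=g_j$; then $Z=O(\omega)$. The row $Z'=U_j-Z$ must satisfy
\[
\mathcal L_tZ'-Z'B_0=U_0B_j+\sum_{i=1}^{j-1}U_iB_{j-i}+Z(I+B_0).
\]
Let $P$ be the spectral projector of the cluster. The normalization in \eqref{eff} prescribes $PZ'=-PZ$, and then the $P$-part of the equation determines $B_j=O(\omega)$. The $(I-P)$-part is uniquely solvable column by column, with inverse bounded by $1/\delta$. Thus $Z'=O(\omega)$ in $L_2$, and in all norms by Lemma~\ref{reg}. This completes the induction. In \eqref{trunc} the terms of order less than $M$ cancel, and each remaining coefficient is $O(\omega)$.
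\end{proof}

Multiplying the equation for $U_j$ by $U_0^T$ and using Green's formula, we also find
\begin{equation}\label{Bj}
B_j=-\a^{-1}\int_\Sigma(\N U_0)^Tg_j\,d\th .
\end{equation}
For \eqref{bc2} we have $g_1=g_2=0$, so $U_j=0$ and $B_j=0$ for $j=1,2$. Then $g_{j+1}=\a K_j(B_0)\N U_0$ for $j=2,3$, and \eqref{Bj} gives the formulae for $B_3$, $B_4$ in Theorem~\ref{T2}.

\section{Justification of the asymptotics}

From now on $t=\e\ell_E$, and scalar products are those of $L_2(\Om)$ unless they involve cell functions.

\begin{lemma}\label{quasi}
Let $U$ be a smooth row, $B$ a bounded matrix and $M\ge1$. Put
\[
h=\N U,\qquad e=\a\Big(U|_\Sigma-\sum_{j=0}^M\e^{j+1}K_j(B)h\Big).
\]
There is a row $u\in H^1_\e$ such that $\|u-U-V_M[h,B]\|_{H^1}\le C\vartheta$ and
\[
\big|(\nabla u,\nabla\vp)-(uB,\vp)+(\D U+UB,\vp)\big|\le C\vartheta\|\vp\|_{H^1},\qquad\vp\in H^1_\e,
\]
where $\vartheta=\e^{M+1/2}\varkappa\|h\|_{C^p}+(1+t^{1/2})\|e\|_{C^p}$ and $p=p(M)$.
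\end{lemma}

\begin{proof}
Let $(1-\D)Z=0$, $\mathcal BZ=-e$, and put $u=U+V_M[h,B]+Z+V_0[\N Z,B]$. On $\Sigma$ we have
\[
U+Z=\sum_{j=0}^M\e^{j+1}K_j(B)h+\e K_0\N Z,
\]
so $u\in H^1_\e$ by \eqref{dir}. By Lemma~\ref{reg} and \eqref{size}, $\|Z+V_0\|_{H^1}\le C(1+t^{1/2})\|e\|_{C^p}$. It remains to add \eqref{res} to Green's formula $(\nabla U,\nabla\vp)+(\D U,\vp)=-\int_\Sigma h\vp\,d\th$.
\end{proof}

\begin{lemma}\label{conv}
As $\e\to0$, the operator $\mathcal S=(\mathcal H_\e+1)^{-1}-(\mathcal L_t+1)^{-1}$ tends to zero in norm, uniformly in $E$. Hence $\l_\e^k-\L^k(t)\to0$ for each $k$, uniformly in $E$.
\end{lemma}

\begin{proof}
Fix $f\in C^\infty(\overline\Om)$ and apply Lemma~\ref{quasi} with $U=(\mathcal L_t+1)^{-1}f$, $B=-1$, $M=1$ and $\varkappa=\ell_E^{1/2}$. Here $h=O(\a)$ and $e=-\a\e^2K_1(-1)h=O(\e\a\b)$. So $\vartheta$ and $\|V_1\|_{L_2}$ are $O(\e)$, and therefore $\|\mathcal Sf\|\le C_f\e$.

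Let $P_j$ project onto the first $j$ Neumann eigenfunctions of $\Om$, and let $\nu_{j+1}$ be the next Neumann eigenvalue. These eigenfunctions are smooth, so $\|\mathcal SP_j\|\le C_j\e$. The operator $\mathcal S$ is self-adjoint and has norm at most $2$ from $L_2$ to $H^1$. Hence
\[
\|\mathcal S(I-P_j)\|=\|(I-P_j)\mathcal S\|\le2(1+\nu_{j+1})^{-1/2}.
\]
Let first $\e\to0$ and then $j\to\infty$. The statement on eigenvalues follows by the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Only \eqref{main} and \eqref{mainf} remain to be proved. Apply Lemma~\ref{quasi} with $U=U^{(M)}$ and $B=B^{(M)}$. We take $\varkappa=\ell_E^{1/2}$ for Theorem~\ref{T1} and $\varkappa=S_3^{1/2}$ for Theorem~\ref{T2}. By Lemma~\ref{outer}, $h=O(\a)$. Since $t=\e\ell_E$, the row $e$ is the second expression in \eqref{trunc}, with $M'=M$ or $M'=M+1$ respectively. So $e=O(\e^M\omega)$. In both cases
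\[
\e^{1/2}\varkappa\a\le\omega^{1/2},\qquad(1+t^{1/2})\,\omega\le C\omega^{1/2}.
\]
Thus, with $\vartheta_0=\e^M\omega^{1/2}$, we obtain $u\in H^1_\e$ such that $\|u-U-V_M\|_{H^1}\le C\vartheta_0$ and the functional $r(\vp)=(\nabla u,\nabla\vp)-(uB,\vp)$ has norm at most $C\vartheta_0$ on $H^1_\e$. Moreover, $B=B_0+O(\e)$, and $\|u-U_0\|_{L_2}\le C\e$ by \eqref{size}.

Let $\psi_i$ be real orthonormal eigenfunctions of $\mathcal H_\e$, and consider the rows $\mathsf c_i=(u,\psi_i)$. Then
\begin{equation}\label{ci}
\mathsf c_i(\l_\e^i-B)=r(\psi_i),\qquad\sum_i\frac{|r(\psi_i)|^2}{1+\l_\e^i}\le C\vartheta_0^2 .
\end{equation}
Let $\mathcal I=\{k,\ldots,k+m-1\}$. For $i\notin\mathcal I$ and small $\e$, Lemma~\ref{conv} gives $\|(\l_\e^i-B)^{-1}\|\le C/(1+\l_\e^i)$. Hence $\Psi=\sum_{i\in\mathcal I}\psi_i\mathsf c_i$ satisfies
\[
\|u-\Psi\|_{H^1}^2=\sum_{i\notin\mathcal I}(1+\l_\e^i)|\mathsf c_i|^2\le C\vartheta_0^2 .
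\]
Let $\mathsf C$ be the square matrix with rows $\mathsf c_i$, $i\in\mathcal I$. The Gram matrix $\mathsf C^T\mathsf C$ of $\Psi$ is $I+O(\e)$. So $\Psi$ is a basis, and \eqref{mainf} is proved.

By \eqref{ci}, $\mathsf CB\mathsf C^{-1}=\mathsf D+\mathsf R$, where $\mathsf D=\operatorname{diag}(\l_\e^i)_{i\in\mathcal I}$ and $\|\mathsf R\|\le C\vartheta_0$. For $0\le z\le1$ the spectrum of $\mathsf D+z\mathsf R$ lies in the union of the closed discs of radius $\|\mathsf R\|$ centred at the $\l_\e^i$. By continuity in $z$, each component of this union contains as many eigenvalues of $B$ as of $\mathsf D$. The components have diameter at most $2m\|\mathsf R\|$ and disjoint projections on the real axis. This proves \eqref{main}.
\end{proof}

\section{The case of the disc}

Here the collar is $x=e^{i(\th+i\tau)}$, so that $\A=I$ and $w=e^{-2\tau}$.

\begin{proof}[Proof of Theorem~\ref{T3}]
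\emph{The scalar expansion.} The operators $K_j$ have constant coefficients. By the symmetry $(\th,\xi_1)\mapsto(-\th,-\xi_1)$ they contain only even derivatives. So they multiply $\cos n\th$ and $\sin n\th$ by the same polynomial $k_j(\l,\eta)$.

In a bounded interval, the Robin eigenvalues with the same $n$ are separated uniformly in $t\in[0,\infty]$. We can therefore choose clusters, with a uniform $\delta$, that contain at most one root for each $n$. In the basis of separated eigenfunctions all $B_j$ are then diagonal, and Theorem~\ref{T2} gives \eqref{disc}. Each component of $U$ is a formal multiple of $J_n(\sqrt\l\,|x|)$ times $\cos n\th$ or $\sin n\th$, where $\l$ is the corresponding diagonal entry of $B$. Hence \eqref{bc2} is equation \eqref{root} with $\sum_{j\ge2}\e^{j+1}k_j(\l,\eta)$ in place of $\mathcal K$.

For $\a\in[0,1]$ the entire function $\l^{-n/2}(\a J_n(\sqrt\l)+\b\sqrt\l J_n'(\sqrt\l))$ has simple zeros, being the characteristic function of a self-adjoint Sturm--Liouville problem. So each $\L_j(t,\eta)$ is a polynomial in the coefficients of the $k_i$, and the coefficients of this polynomial are holomorphic in $\a$ near $[0,1]$. By Theorem~\ref{T2}, $\L_j(t,\eta)=O(\a^2)$ for $j\ge3$.

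\emph{The limit $\eta\to0$.} We show that $k_j(\l,\eta)$ equals the coefficient of $\e^{j+1}$ in $\mathcal K$ up to $O(\eta^{1/2})$, for bounded $\l$. Take $h=e^{in\th}$. Let $X^0$ be given by \eqref{X} with all $\mathfrak m_l=1$. Since $|\mathfrak m_l-1|\le2\min(1,l\eta)$, we have $|X-X^0|_p\le C\eta^{1/2}$. Put $v^0_0=hX^0$. For $j\ge1$ define $v_j^0$, $F_j^0$ by \eqref{F}, written as in \eqref{X1} if $j=1$, with $W(E)$ replaced by the space of all zero-mean functions of $H^1(\Pi)$. These are Neumann problems, and their Fourier modes decouple. By induction, the coefficient of $e^{in\th+2il\xi_1}$ in $v_j^0$ has the form
\[
u_{jl}(\xi_2)=|l|^{-j-1}P_j^\pm(|l|\xi_2)e^{-2|l|\xi_2},\qquad\pm=\operatorname{sgn}l,
\]
with polynomials $P_j^\pm$. The gradient of the $l$-th mode has $L_4$-norm $O(|l|^{-j-1/4})$, so $\nabla v^0_j\in L_4(\Pi)$ for $j\ge1$.

Using a cut-off, replace $v^0_j$ on the half-disc $|\xi|<\eta$ by its average over $|\xi|<2\eta$, and then subtract the mean over $Y$. The result lies in $W(E)$. By the Poincar\'e and H\"older inequalities it differs from $v_j^0$ by $O(\eta^{1/2})$ in $H^1$, and the difference has bounded support. C\'ea's lemma for the weighted forms of Lemma~\ref{cell} now gives, by induction,
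\[
|v_j-v_j^0|_p+|\nabla(v_j-v_j^0)|_p\le C\eta^{1/2},\qquad j\ge1 .
\]
For $j\ge2$, integration by parts in each mode yields
\begin{equation}\label{kj}
k_j=e^{-in\th}(F_j^0,X^0)_\Pi+O(\eta^{1/2})=-\sum_{l\ne0}u_{jl}(0)+O(\eta^{1/2}).
\end{equation}

Fix $l$ and put $k=N|l|+n\operatorname{sgn}l$. The formal series $u=\sum_j\e^ju_{jl}$ satisfies
\[
u''=\e^2(k^2-\l e^{-2\e\xi_2})u,\qquad u'(0)=1 .
\]
So $\phi=-u'/u$ is a series in $\e$, with coefficients polynomial in $\xi_2$ and leading term $2|l|$, which solves $\phi^2-\phi'=\e^2(k^2-\l e^{-2\e\xi_2})$. Such a solution is unique, because $P\mapsto4|l|P-P'$ is injective on polynomials. By \eqref{ric}, $\e(k-\sum_qy_q(k)\l^qe^{-2q\e\xi_2})$ is such a solution. Hence $-\e u(0)=R(k,\l)$. The term of order $\e$ here is $1/(N|l|)$, and the terms of order $\e^2$ for $l$ and $-l$ cancel. Together with \eqref{kj}, this proves the claim about $k_j$, and with it the stated properties of $\L_j(t)$. Formulae \eqref{L34} follow from \eqref{K}, \eqref{root} and $d\L_0/dt=-2\L_0/(1+t^2(\L_0-n^2))$.

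\emph{Divergence.} Write $-\mathcal K(-\e,\l)=\sum p_{iq}\e^i\l^q$; only terms with $q\le i$ occur. Let $\succeq$ denote coefficientwise inequality. The series $\widetilde y_q(k)=-y_q(-k)$ satisfy the recursion \eqref{ric} with $k-q$ in place of $k+q$. So their coefficients are nonnegative, $\widetilde y_1=1/(2(k-1))$, and $\widetilde y_q\succeq\widetilde y_1\widetilde y_{q-1}/(2(k-q))$ for $q\ge2$. By induction $\widetilde y_q\succeq4^{-q}k^{2-2q}(k-q)^{-1}$, and hence
\[
-R(-k,\l)=\Big(k-\sum_q\widetilde y_q\l^q\Big)^{-1}\succeq\frac1k+\sum_{q\ge1}\frac{\l^q}{4^qk^{2q}(k-q)} .
\]
Also $(Nl+n)^{-i}+(Nl-n)^{-i}\succeq2(Nl)^{-i}$ as series in $\e$. Therefore all $p_{iq}\ge0$, and the numbers $p_i=\sum_qp_{iq}\L_0^q$ satisfy
\[
p_{4q+1}\ge2^{-4q-1}(\L_0/4)^qq^{2q}.
\]
So the sequence $p_i/(i!)^{2/5}$ is unbounded, and infinitely many of its terms exceed all earlier ones. For such indices $i$, the inequality $i!/(i-j)!\ge(i/e)^j$ gives
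\begin{equation}\label{record}
p_{i-j}\le p_i\,(e/i)^{2j/5},\qquad1\le j\le i .
\end{equation}

Suppose that $\l(\e)=\L_0+\sum_{j\ge3}\e^j\L_j$ converges near zero. Since $J'_n(\sqrt{\L_0})\ne0$, equation \eqref{root} shows that the formal series $-\mathcal K(-\e,\l(-\e))$ converges as well. We compare its coefficients with $p_i$, in the manner of Bender \cite{Be}. As $\l(\e)=\L_0+O(\e^3)$, there is $c>0$ such that $|\l(\e)|^q\le2\L_0^q$ whenever $q\le i$ and $|\e|=ci^{-1/3}$. By Cauchy's inequalities and \eqref{record}, the coefficient of $\e^i$ in $-\mathcal K(-\e,\l(-\e))$ is at least
\[
p_i-2\sum_{j=1}^ip_{i-j}\,(i^{1/3}/c)^j\ge p_i\Big(1-2\sum_{j\ge1}(Ci^{-1/15})^j\Big)\ge\frac{p_i}2\ge(i!)^{2/5}
\]
for infinitely many $i$. This contradicts convergence.
\end{proof}

\begin{remark}\label{check}
The formula for $\L_4$ can be tested without any expansion in $\e$. The solution of $-\D T=1$ with the boundary conditions of \eqref{prob} is exactly $T=(1-|x|^2)/4+(t+\e[X])/2$. Its mean is $t/2+1/8$, and $T$ differs from its mean by $O(1)$ in $L_2$. Expanding $T$ in eigenfunctions, we get $\l_\e^1=2/t-1/(2t^2)+O(t^{-3})$ as $t\to\infty$, uniformly in $\e$. This leaves no room for the term of order $\e^4t^{-2}$ that the factor $8\L_0+1$ of Remark~\ref{corr} would produce.
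\end{remark}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Lemma A of the Appendix, $\L^{k+4}(t)>\L^k(t)$ for $t\in(0,\infty]$. The same holds for $t=0$, since Bessel functions of different nonnegative integer orders have no common positive zeros \cite{Si}. These differences are continuous on $[0,\infty]$, so each has a positive minimum. Only boundedly many $k$ satisfy $\l_\e^k\le L$, and Lemma~\ref{conv} gives the first assertion.

Now let $E=[-\eta,\eta]$. Both $\mathcal H_\e$ and $\mathcal L_t$ commute with the rotation through $\e\pi$. Let $\l_\e^{n,i}$ be the $i$-th eigenvalue of $\mathcal H_\e$ on the subspace where this rotation acts as $e^{\mathrm in\e\pi}$. Complex conjugation shows that $\l_\e^{n,i}=\l_\e^{-n,i}$. For fixed $N$ these eigenvalues are continuous in $\eta$, because the ends of the arcs can be moved by equivariant diffeomorphisms close to the identity. Let $\L^{n,i}(t)$ be the $i$-th Robin eigenvalue with angular number $n$. The other angular numbers in the same subspace give Robin eigenvalues at least $(N-|n|)^2$. So Lemma~\ref{conv}, restricted to this subspace, gives $\l_\e^{n,i}-\L^{n,i}(t)\to0$ uniformly in $\eta$.

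The tabulated zeros of $J_n$ and $J_n'$ \cite{AS} give the following values of $\sqrt{\L^{n,i}(t)}$:
\[
\begin{array}{c|cc|cc}
(n,i)&(0,3)&(5,1)&(1,2)&(4,1)\\ \hline
t=0&8.654&8.771&7.016&7.588\\
t=\infty&7.016&6.416&5.331&5.318
\end{array}
\]
For each of the two pairs, the difference of the branches is real analytic on $(0,\infty)$ and has opposite signs at the ends. So it changes sign at an isolated zero $t_*$. By the intermediate value theorem, for large $N$ there is $\eta_N$ with $-\e\ln\sin\eta_N\to t_*$ at which the two perturbed branches coincide. Then $(\e\ln\eta_N)^{-1}\to-1/t_*$. The common eigenvalue has multiplicity at least three for the first pair ($n=0,\pm5$) and at least four for the second ($n=\pm1,\pm4$). By Lemma A, the limiting Robin eigenvalues have multiplicity exactly three and four. Lemma~\ref{conv} then shows that the perturbed multiplicities are no larger.
\end{proof}

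\section*{Appendix}

The argument below follows the strategy of Siegel's proof of Bourget's hypothesis, which Mangoubi and Rosenblatt \cite{MR} also used for the clamped plate. We need two classical facts. By Siegel's theorem \cite{Si}, $J_n(x)$ and $J'_n(x)$ are algebraically independent over $\mathbb Q$ for integer $n$ and algebraic $x\ne0$. By Nicholson's formula \cite[\S13.73]{Wa}, $J_n^2(x)+Y_n^2(x)$ is strictly increasing in $n\ge0$ for each $x>0$.

\begin{lemmaA}
For $A\ge0$ and $x>0$, the equality $xJ_n'(x)+AJ_n(x)=0$ holds for at most two integers $n\ge0$.
\end{lemmaA}

\begin{proof}
Put $\l=x^2$ and $\mathbf u_k=(J_k(x),xJ_{k+1}(x))^T\ne0$. The recurrence relations give
\[
\mathbf u_{k+1}=x^{-1}T_k\mathbf u_k,\qquad T_k=\begin{pmatrix}0&1\\-\l&2k+2\end{pmatrix},\qquad\det(x^{-1}T_k)=1 .
\]
Since $xJ_k'=kJ_k-xJ_{k+1}$, the equality in the lemma holds for the index $k$ exactly when $\mathbf u_k$ is parallel to $\mathbf a_k=(1,A+k)^T$. If it holds for $n<m$, then
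\[
F_{nm}(A,\l):=\det\big(T_{m-1}\cdots T_n\mathbf a_n,\ \mathbf a_m\big)=0 .
\]
This is a polynomial with integer coefficients, of degree at most two in $A$. For $\l=0$ we have $T_{m-1}\cdots T_n\mathbf a_n=c\,(A+n)(1,2m)^T$ with $c>0$, so
\[
F_{nm}(A,0)=c\,(A+n)(A-m).
\]
Suppose the equality holds for $n<m<l$. The sets $\{-n,m\}$ and $\{-m,l\}$ are disjoint, so the resultant of $F_{nm}$ and $F_{ml}$ with respect to $A$ does not vanish at $\l=0$. It is a polynomial in $\l$ with integer coefficients, and it vanishes at $x^2$. Hence $x$ is algebraic.

The polynomial $F_{nm}(\cdot,x^2)$ is not identically zero. To see this, note that the recurrence defines a matrix of determinant one which maps $(J_n,-xJ'_n)^T$ to $(J_m,-xJ_m')^T$, and likewise for $Y_n$, $Y_m$. If $F_{nm}(\cdot,x^2)\equiv0$, every vector $(1,A)^T$ is an eigenvector of this matrix, so the matrix is $\pm I$. Then $J_n^2+Y_n^2=J_m^2+Y_m^2$ at $x$, which is impossible. Therefore $A$ is algebraic too, and $xJ_n'(x)+AJ_n(x)=0$ contradicts Siegel's theorem.
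\end{proof}

\end{document}
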